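\documentclass[3p,twocolumn]{elsarticle}
\usepackage{microtype,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\defstyle}[1]{\textbf{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\FO}{\textup{FO}}
\newcommand{\FOcard}{\textup{FO}_{\textup{card}}}
\newcommand{\pk}{\mathit{pk}}

\begin{document}

\begin{frontmatter}
\title{Regularity for addition-invariant first-order logic\\
with successor relations on finite words and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-order sentences on finite words and ranked trees, given by
their successor relations, that may use an addition on the universe provided
their truth does not depend on which addition is supplied. We prove that such
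sentences define only regular languages. For successor relations, this answers
a question of Schweikardt and Segoufin.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The elements of a structure stored in a computer are numbered, and a query can
do arithmetic on these numbers. It is \emph{invariant} if its answer is the same
for all numberings. Invariant extensions of first-order logic ($\FO$) are
studied in database theory and descriptive complexity, and the basic question
is how much the arithmetic adds. On words, an invariant order adds nothing,
whereas invariant addition and multiplication give non-regular languages, such
as the words of prime length. Addition alone lies in between. It can say that
the length is even, and Schweikardt and Segoufin~\cite{SS10} left open whether
it can define any non-regular language.

\smallskip

We show that it cannot, when words are given by their successor relation, and
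that the same holds for ranked trees. As a consequence, on these structures an
invariant addition is worth exactly the ability to test the size of the
structure modulo a constant.\footnote{The paper \cite{SS10} also considers
words given by their linear order. We do not settle that variant; see
Section~\ref{sec:conclusion}.}

On arbitrary finite structures an invariant order increases the power of $\FO$,
by an example of Gurevich (see~\cite{Libkin04}), and so does an invariant
successor~\cite{Rossman07}. An invariant order can be eliminated on words and
trees~\cite{BS09}, and an invariant successor on structures of bounded
degree~\cite{Grange21}. With arbitrary invariant numerical predicates, queries
are local within a polylogarithmic radius~\cite{AMSS12}. For invariant
addition, a definable word language is known to be regular if it is bounded,
commutative or deterministic context-free~\cite{SS10}. The definable languages
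that \emph{are} regular have been characterized, for words in~\cite{SS10} and
for trees in~\cite{HS12}. To the best of our knowledge, regularity was not
known in general in either setting.

The classical way to neutralize addition is to place the relevant positions on
a very sparse set of numbers~\cite{Lynch82,BILST05}. This needs uniform material
to fill the remaining numbers, such as a neutral letter or a long periodic
factor, which an arbitrary word does not have. We start instead from
Figueira's treatment of two-variable logic with two
successors~\cite{Figueira12}. There, a structure with two linear orders is seen
as a permutation and cut into \emph{blocks} with finitely many
\emph{fingerprints}. Once the rare blocks are set aside, the frequent ones can
be arranged so that the two orders do not interfere, subject only to a
condition on Parikh images. We carry out this plan with an addition in place of
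the second successor. We borrow the plan and its vocabulary, but no statement
of~\cite{Figueira12} is needed in the proofs.

\section{Preliminaries}

We write $[n]=\set{0,\dotsc,n-1}$, and $|A|$ for the number of elements of a
set or structure $A$. A map \emph{preserves} a relation if it preserves both
the relation and its complement.

\subsection{Trees and contexts}

Fix a finite ranked alphabet $\Sigma$ with arities at most $r$, where
$r\geq 1$, and with some letter of arity $0$. A \defstyle{tree} is a finite
term over $\Sigma$. We see it as a structure on its set of nodes, with a unary
relation for each label and binary relations $S_1,\dotsc,S_r$, called
\emph{edges}. Here $S_j(u,v)$ says that $v$ is the $j$-th child of $u$. We then
write $v=u\cdot j$ and call $j$ the \defstyle{position} of $v$. The notation
extends to $u\cdot w$ for sequences $w$ of positions. Words are the case
$r=1$.\footnote{If labels do not determine the number of children, as with the
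last letter of a word, we add this number to the label. Definability is
preserved by adding it, and regularity by erasing it.}

Every node is its own descendant and its own $0$-th ancestor. Depth, height and
distance are counted in edges. A tree of height at most $h$ has at most
$(r+1)^h$ nodes.

A \defstyle{context} is a tree in which one leaf is replaced by a hole. The
hole does not count as a node, so there is an empty context. The
\defstyle{spine} of a context consists of the nodes above the hole.
Juxtaposition denotes substitution into the hole, as in $CT$, $CD$ and $C^j$.
If $u$ is a proper ancestor of $v$, the \defstyle{context between} $u$ and $v$
is formed by the descendants of $u$ that are not descendants of $v$. Such a
context is a \defstyle{factor} of the tree. Factors of a context $K$ are
defined in the same way, and must not contain the hole of $K$. To
\defstyle{remove} the factor is to replace the subtree at $u$ by the subtree at
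$v$. To \defstyle{insert} $C$ above a node $y$ is to replace the subtree $V$ at
$y$ by $CV$.

Given a tree language $L$, two trees $T,T'$ are \defstyle{equivalent} if
$ET\in L\Leftrightarrow ET'\in L$ for all contexts $E$. Two contexts $K,K'$ are
equivalent if $KV$ and $K'V$ are equivalent for all trees $V$. By the
Myhill--Nerode theorem, $L$ is regular if and only if trees fall into finitely
many equivalence classes (see~\cite{TATA}).

\subsection{$\FO$ with an invariant addition}

A \defstyle{numbering} of a tree $T$ is a bijection $\nu$ from its nodes to
$[|T|]$. It induces the order $\nu(u)<\nu(v)$ and the ternary addition relation
$\nu(u)+\nu(v)=\nu(z)$. Let $\varphi$ be a first-order sentence that uses
labels, edges, this order and this addition. It is
\defstyle{addition-invariant} if, on each tree, it has the same truth value
under all numberings. It then \emph{defines} the set of trees on which it is
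true.\footnote{Invariance is required on trees only. Sentences that are
invariant on all finite structures are a special case.} By $\FOcard$ we denote
$\FO$ over labels and edges, extended with the atomic sentences ``the number of
nodes is $a$ modulo $b$''.

\paragraph*{Games}
We write $R\equiv_k R'$ if $R$ and $R'$ satisfy the same sentences of
quantifier rank at most $k$. This holds if and only if Duplicator wins the
$k$-round Ehrenfeucht--Fra\"iss\'e game on them. For a finite signature of
relations and constants, the number of $\equiv_k$-classes has a computable
bound~\cite{Libkin04}. Partial isomorphisms are always assumed to be defined on
the constants and to respect them.

\section{Results}

\begin{theorem}\label{th:main}
Every language of words or ranked trees defined by an addition-invariant
sentence is regular. An automaton for it can be computed from the sentence.
\end{theorem}

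It is known that a language is definable in $\FOcard$ if and only if it is both
regular and definable by an addition-invariant sentence. This is proved
in~\cite{SS10} for words and in~\cite{HS12} for ranked trees.
Theorem~\ref{th:main} removes the hypothesis of regularity.

\begin{corollary}
On words and on ranked trees with successor relations, addition-invariant $\FO$
has the same expressive power as $\FOcard$.
\end{corollary}

The second part of the theorem also gives the following.

\begin{corollary}
On words and on ranked trees, satisfiability and equivalence are decidable for
sentences that are promised to be addition-invariant.
\end{corollary}

\paragraph*{Proof sketch}

First, Section~\ref{sec:blocks} cuts almost all of a large tree into blocks
with $m$ levels. We do this so that the fingerprints of the blocks are, with
multiplicities, those of the elements of a rootless structure called a
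template. For words, this says that the blocks are exactly the windows of
length $m$ of a collection of cyclic words.

Second, Section~\ref{sec:numberings} lays these blocks along the diagonals of a
grid. The columns are the elements of the template, the rows are the levels,
and one more row takes the nodes left over. If the grid is numbered row by row,
then the tree and the addition can both be described by looking at rows and
columns separately. Hence a game on the rows alone decides what a sentence can
see, however irregular the tree is.

Finally, Section~\ref{sec:rearranging} applies the pigeonhole principle to the
rows. This yields two operations that an invariant sentence cannot detect:
moving a frequent factor, and shortening one power while lengthening another.
With them we collect all but boundedly many nodes of a tree into a single
power, where Presburger arithmetic applies.

\section{Blocks and templates}
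\label{sec:blocks}

In this section and the next, $m\geq 2$ is arbitrary.

\begin{definition}[Template]
A \defstyle{template} is a finite $\Sigma$-labeled set $A$ in which every
element $x$ with a label of arity $s$ has children
$x\cdot 1,\dotsc,x\cdot s\in A$, and the map $(x,j)\mapsto x\cdot j$ is a
bijection onto $A$. The \defstyle{closure} $C^\circ$ of a nonempty context $C$
is the template obtained by redirecting the edge that leads to the hole so that
it leads to the root of $C$.
\end{definition}

Thus every element of a template has exactly one parent and one position. A
disjoint union of templates is a template.

\begin{definition}[Block, fingerprint]
The \defstyle{block} of a node $v$ of a tree is the set of its descendants at
distance less than $m$. For an element $v$ of a tree or template, with label
$a$ of arity $s$, let $\xi_0(v)=*$ and
\[
\xi_{d+1}(v)=a(\xi_d(v\cdot 1),\dotsc,\xi_d(v\cdot s)).
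\]
The \defstyle{fingerprint} of $v$, and of its block, is $\xi(v)=\xi_m(v)$. The
\defstyle{Parikh image} $\pk(A)$ of a tree or template $A$ maps each
fingerprint to the number of elements that have it.
\end{definition}

If $\xi(u)=\xi(v)$ and $|w|<m$, then $u\cdot w$ exists if and only if
$v\cdot w$ does, and the two have the same label. Also, $\xi(v)$ is determined
by the label of $v$ and the fingerprints of its children.

\begin{lemma}\label{lem:closure}
Let $u$ be a proper ancestor of $v$ in a tree $T$, with $\xi(u)=\xi(v)$, and
let $C$ be the context between them.
\begin{enumerate}
\item Each node of $C$ has the same fingerprint in $T$ and in $C^\circ$.
\item Removing $C$ does not change the fingerprints of the remaining nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
The children of a node of $C$ are the same in $T$ and in $C^\circ$, except that
$v$ is replaced by $u$. Since $\xi_d(u)=\xi_d(v)$ in $T$ for all $d\leq m$,
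induction on $d$ shows that $\xi_d$ takes the same values on $C$ in both
structures. The second item holds because a subtree is replaced by one whose
root has the same fingerprint.
\end{proof}

The next lemma says that we can keep about one in $m$ blocks of each
fingerprint while making the kept blocks disjoint. Its proof is in the
appendix.

\begin{lemma}\label{lem:disjoint}
Fix $b\geq 0$ and $\delta>0$. Let $U$ be a tree whose number $n$ of nodes is
large enough, and let $X$ be a set of at most $b$ nodes. There is a family of
pairwise disjoint blocks, all avoiding $X$, which for every fingerprint $t$
contains at least $\pk(U)(t)/m-\delta n$ blocks with fingerprint $t$.
\end{lemma}

\begin{definition}[Packing]
A \defstyle{packing} of a template $A$ in a tree $U$ is a map $\beta:A\to U$
such that $\xi(\beta(a))=\xi(a)$ for all $a$, and the blocks of $\beta(a)$ and
$\beta(a')$ are disjoint whenever $a\neq a'$. The nodes in these blocks are
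\defstyle{covered}.
\end{definition}

\begin{proposition}\label{prop:packing}
For all $m\geq2$ and $b\geq 0$ there is a number $n_0(m,b)$ with the following
property. If $U$ is a tree with $n\geq n_0(m,b)$ nodes and $X$ is a set of at
most $b$ nodes, then some template $A$ with
\[
(m+1)\,|A|\geq n+b
\]
has a packing in $U$ that covers no node of $X$.
\end{proposition}
\begin{proof}
Let $F$ be the number of fingerprints, and let $p=(r+1)^F$. Let
$A_1,\dotsc,A_g$ list, up to isomorphism, the templates with at most $p$
elements. We first decompose $U$ as in the proof of Parikh's
theorem~\cite{Parikh66}.

\begin{claim}
There are integers $k_1,\dotsc,k_g\geq 0$ such that
$\sum_l k_l\,\pk(A_l)\leq\pk(U)$ and $\sum_l k_l\,|A_l|\geq n-p$.
\end{claim}
\begin{proof}
A tree with more than $p$ nodes has a node of height exactly $F$. The subtree
at this node has at most $p$ nodes and contains a downward path with $F+1$
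nodes, two of which have the same fingerprint. Remove the context $C$ between
these two. By Lemma~\ref{lem:closure}, the Parikh image of the tree decreases
by exactly $\pk(C^\circ)$. Repeat until at most $p$ nodes remain, and let $k_l$
count the removed contexts whose closure is $A_l$.
\end{proof}

Let $\delta=1/(2gpm(m+1))$, and let $A$ be the disjoint union of
\[
k'_l=\max(0,\lfloor k_l/m-\delta n\rfloor)
\]
copies of each $A_l$. In particular, the rare templates are discarded.

Suppose that a fingerprint $t$ occurs in $A$. Then it occurs in some $A_l$ with
$k'_l>0$, and for this $l$ we have $k'_l\leq k_l/m-\delta n$. For all other
indices we have $k'_l\leq k_l/m$. Therefore
\[
\pk(A)(t)\leq \pk(U)(t)/m-\delta n .
\]
So the elements of $A$ can be matched with distinct blocks of the same
fingerprint in the family of Lemma~\ref{lem:disjoint}. This gives a packing
that avoids $X$. Finally,
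\begin{align*}
|A| &\geq \frac{n-p}{m}-gp(\delta n+1)\\
    &= \frac{n}{m+1}+\frac{n}{2m(m+1)}-\frac pm-gp,
\end{align*}
which is at least $(n+b)/(m+1)$ for large $n$.
\end{proof}

\section{Numberings from packings}
\label{sec:numberings}

Let $\beta$ be a packing of $A$ in $U$. Each covered node has a unique
expression $\beta(a)\cdot w$ with $a\in A$ and $|w|<m$. We give it the
\defstyle{coordinates} $(a\cdot w,|w|)$, called its \emph{column} and its
\emph{row}. For example, let $A$ be the cyclic word $abc$ and $m=3$. The blocks
read $abc$, $bca$ and $cab$, and each of the three columns receives three nodes
with the same label, one from each block.

\begin{lemma}\label{lem:coordinates}
Coordinates form a bijection from the covered nodes onto $A\times[m]$.
Moreover:
\begin{enumerate}
\item the node $(x,i)$ has the label of $x$;
\item if $i<m-1$, its $j$-th child is $(x\cdot j,i+1)$;
\item if $i>0$ and $x=x'\cdot j$, it is the $j$-th child of $(x',i-1)$.
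\end{enumerate}
\end{lemma}
\begin{proof}
Since $\xi(\beta(a))=\xi(a)$, for $|w|<m$ the node $\beta(a)\cdot w$ exists
exactly when $a\cdot w$ does, and it has the same label. Given $(x,i)$, there
is exactly one pair $(a,w)$ with $|w|=i$ and $a\cdot w=x$, because parents and
positions in $A$ are unique. This gives the bijection and the first item. The
other two follow by appending a position to $w$ or deleting its last one.
\end{proof}

In particular, the packing of Proposition~\ref{prop:packing} leaves at most
$|A|-b$ nodes uncovered. These fit into one additional row.

\begin{definition}[Grid, layout]
A \defstyle{grid} is a set of \emph{cells}
\[
G=([N]\times[m])\cup([N']\times\set m),\quad N'\leq N.
\]
The \emph{number} of the cell $(x,i)$ is $iN+x$; this is a bijection from $G$
to $[|G|]$. Given a packing of $A$ in $U$, a \defstyle{layout} of $U$ in $G$
identifies $A$ with a subset of $[N]$, each covered node with its coordinates,
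and the uncovered nodes with distinct cells of row $m$. The remaining cells are
\defstyle{spare}.
\end{definition}

Let $R_m$ be the structure on the rows $\set{0,\dotsc,m}$ that has the
constants $0$, $m-1$, $m$ and the relations
\[
i<i',\qquad i+i'=i'',\qquad i+i'+1=i''.
\]
Its signature does not depend on $m$. For a partial automorphism $h$ of $R_m$,
we define
\[
\hat h(x,i)=(x,h(i))
\]
on all cells whose row is in the domain of $h$. Since $h$ is injective and
fixes $m$, this is an injective partial map from $G$ to $G$. It fixes every
cell in the rows $0$, $m-1$ and $m$.

\begin{proposition}\label{prop:rows}
Let $h$ be a partial automorphism of $R_m$.
\begin{enumerate}
\item The map $\hat h$ preserves the order and the addition of cell numbers.
\item For any layout of a tree $U$, the map $\hat h$ sends nodes of $U$ to
nodes of $U$ and spare cells to spare cells, and it preserves the labels and
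edges of $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
The order is lexicographic, by row and then by column. The numbers of $(x,i)$
and $(x',i')$ add up to the number of $(x'',i'')$ if and only if
\begin{align*}
&x+x'=x'' \text{ and } i+i'=i'', \text{ or}\\
&x+x'=x''+N \text{ and } i+i'+1=i''.
\end{align*}
All these conditions are preserved by $\hat h$.

For the second item, recall that row $m$ is fixed. In the other rows, the
column determines whether a cell belongs to $U$ and, if so, its label. It
remains to consider an edge relation $S_j$ on two nodes $(x,i)$ and $(x',i')$
of $U$. If both rows are in $\set{0,m-1,m}$, both nodes are fixed. Otherwise
one of the rows lies strictly between $0$ and $m-1$, and so does its image.
Then, by Lemma~\ref{lem:coordinates}, the edge is present if and only if
$x'=x\cdot j$ and $i'=i+1$. The same criterion applies to the images, and $h$
preserves the relation $i+0+1=i'$.
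\end{proof}

We use this through the usual game argument for products, in the manner of
Feferman and Vaught~\cite{FV59}.

\begin{corollary}\label{cor:game}
Let $T,T'$ be trees whose nodes are the cells of the same grid, and let $R,R'$
be expansions of $R_m$ with $R\equiv_k R'$. Suppose that, for every partial
isomorphism $h$ from $R$ to $R'$, the map $\hat h$ preserves labels and edges
from $T$ to $T'$. Then $T$ and $T'$ satisfy the same addition-invariant
sentences of quantifier rank at most $k$.
\end{corollary}
\begin{proof}
Number both trees by their cell numbers. When Spoiler picks a cell, Duplicator
keeps its column and chooses the row by her winning strategy on $R,R'$. This
cell exists, because row $m$ is matched only with itself and all other rows are
full. The final position is contained in $\hat h$ for some partial isomorphism
$h$ from $R$ to $R'$. It is winning by the hypothesis and
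Proposition~\ref{prop:rows}.
\end{proof}

\section{Rearranging trees}
\label{sec:rearranging}

Fix an addition-invariant sentence $\varphi$ of quantifier rank $k$, and let
$L$ be its language. We establish two closure properties of $L$ and deduce
Theorem~\ref{th:main} from them. They are variants of the \emph{swaps} and
\emph{transfers} of \cite{BS09,SS10,HS12}. In those papers such properties
serve to analyze a language already known to be regular, whereas here they are
used to prove regularity.

\subsection{Moving frequent factors}
\label{sec:moving}

Let $c$ bound the number of $\equiv_k$-classes over the signature of $R_m$ with
two more constants. Throughout this subsection, $m=c+2$. By the pigeonhole
principle we can fix rows $1\leq i<i'\leq m-1$ such that
\begin{equation}\label{eq:rows}
(R_m,i-1,i)\equiv_k(R_m,i'-1,i'). \tag{$\dag$}
\end{equation}
We want to place two given nodes in the same column, at these two rows. The
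next definition records what is needed for that.

\begin{definition}[View, loop]
Let $v$ be an element of a template, or a node of depth at least $m$ in a tree.
Its \defstyle{view} lists the position and the fingerprint of its $l$-th
ancestor, for $l=m-1,\dotsc,0$. A \defstyle{loop} is a context $C$ whose spine
has at least $m$ nodes. We write $\omega_C$ for the view of the root of $C$ in
$C^\circ$. An \defstyle{occurrence} of $C$ in a tree is a pair of nodes
$(u,v)$, both with view $\omega_C$, such that the context between them is $C$.
Its \defstyle{support} consists of $v$ and the nodes of this context.
Occurrences are \emph{disjoint} if their supports are.
\end{definition}

The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:views}
\hfill
\begin{enumerate}
\item If $u$ is an ancestor of $v$ at distance at least $m$ and they have the
same view, then $(u,v)$ is an occurrence of the context between them.
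\item Removing an occurrence of a loop $C$, or inserting $C$ above a node with
view $\omega_C$, does not change the views of the nodes common to both trees.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:occurrences}
There is a number $q$ such that the following holds for every $s$. For every
large enough tree and every node $z$ of it, some loop with at most $q$ nodes
has $s$ pairwise disjoint occurrences whose supports are at distance more than
$2m$ from $z$.
\end{lemma}

We fix this $q$ for the rest of the paper.

\begin{proposition}\label{prop:move}
There is a number $f$ with the following property. Let $C$ be a loop with at
most $q$ nodes that has $f$ pairwise disjoint occurrences in a tree $U$. Let
$y,y'$ be nodes of $U$ with view $\omega_C$. Let $T$ and $T'$ result from $U$
by inserting $C$ above $y$ and above $y'$, respectively. Then $T\in L$ if and
only if $T'\in L$.
\end{proposition}
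\begin{proof}
At most $\Delta=(r+2)^{4m}$ nodes lie within distance $4m$ of a given node.
Take $f>(q+2)\Delta$ with $f\geq n_0(m,mq)$. At least $f$ nodes of $U$ have
view $\omega_C$. By Lemma~\ref{lem:closure}, each fingerprint of $C^\circ$ also
occurs at least $f$ times in $U$.

Some node with view $\omega_C$ is at distance more than $4m$ from both $y$ and
$y'$. By passing through this node, we may assume that $y$ and $y'$ are
themselves at distance more than $4m$.

Let $x$ be the root of $C$, seen in $C^\circ$.

\begin{claim}
There is a packing of $C^\circ$ in $U$ under which $y$ has coordinates $(x,i)$
and $y'$ has coordinates $(x,i')$.
\end{claim}
\begin{proof}
Let $a$ and $a'$ be the $i$-th and $i'$-th ancestors of $x$. They are distinct,
since the spine of $C$ has at least $m$ nodes. Let $\beta(a)$ be the $i$-th
ancestor of $y$, and let $\beta(a')$ be the $i'$-th ancestor of $y'$. These two
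nodes are at distance more than $2m$. As $x$, $y$ and $y'$ have the same view,
the fingerprints are the required ones, and the paths from $\beta(a)$ to $y$
and from $\beta(a')$ to $y'$ follow the same positions as those from $a$ and
$a'$ to $x$.

Map the other elements of $C^\circ$, one at a time, to nodes with the same
fingerprint at distance more than $2m$ from all earlier images. This is
possible because $f>q\Delta$. The resulting blocks are pairwise disjoint.
\end{proof}

This packing covers a set $X$ of at most $mq$ nodes. Apply
Proposition~\ref{prop:packing} to $X$ with $b=mq$, and let $A'$ be the template
it provides. Together, the two packings form a packing of the disjoint union
$A$ of $A'$ and $C^\circ$. We have
\[
|U|-m|A|+|C|\leq |U|+b-m|A'|\leq|A|.
\]
So we can lay $U$ out in a grid with $|A|$ columns and exactly $|C|$ spare
cells, all in row $m$. Put the inserted copy of $C$ on these cells, in the same
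way for $T$ and $T'$.

Let $h$ be a partial isomorphism between the two structures of
\eqref{eq:rows}. By Proposition~\ref{prop:rows}, $\hat h$ preserves the labels
and edges of $U$, and it fixes the inserted copy of $C$. It sends $y$ to $y'$
and, by Lemma~\ref{lem:coordinates}, the parent of $y$ to the parent of $y'$.

Now $T$ is obtained from the disjoint union of $U$ and $C$ by redirecting the
edge that enters $y$ to the root of $C$, and attaching $y$ at the hole. The
tree $T'$ is obtained in the same way from $y'$, which has the same position as
$y$. Hence $\hat h$ preserves labels and edges from $T$ to $T'$, and
Corollary~\ref{cor:game} applies.
\end{proof}

Repeating this move creates arbitrarily high powers. It is essential that the
bound $q$ on their period does not depend on the exponent.

\begin{corollary}\label{cor:gather}
For every $a\geq1$, every large enough context is equivalent to a context of
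the same size that has a factor $C^a$ with $1\leq|C|\leq q$. The same holds for
trees.
\end{corollary}
\begin{proof}
A tree is a context applied to a leaf, so it suffices to treat a context $K$.
Fill its hole with a leaf $z$, and apply Lemma~\ref{lem:occurrences} to obtain
occurrences $(u_l,v_l)$ of a loop $C$, for $1\leq l\leq a+f$. The view of a
node depends only on the nodes within distance $2m$ of it. Hence these pairs
are also occurrences of $C$ in $EKV$, for every context $E$ and tree $V$.

For $l=2,\dotsc,a$ in turn, remove the $l$-th occurrence and insert $C$ above
$v_1$. By Lemma~\ref{lem:views} and disjointness, $v_1$ and $v_l$ keep the view
$\omega_C$, and the pairs with index greater than $l$ remain disjoint
occurrences. So Proposition~\ref{prop:move} applies to each step, where $U$ is
the tree after the removal, $y=v_l$ and $y'=v_1$.

The final tree is $EK'V$, for a context $K'$ that does not depend on $E$ or
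$V$. In $K'$, the context between $u_1$ and $v_1$ is $C^a$.
\end{proof}

\subsection{Transfers between powers}

Let $d$ bound the number of $\equiv_k$-classes over the signature of $R_m$
extended with the signature of trees and four more constants. For nonempty
contexts $C,D$ and $1\leq e\leq d+1$, put
\[
C_e=C^{e|D|},\qquad D_e=D^{(d+2-e)|C|}.
\]
Note that $|C_e|+|D_e|$ does not depend on $e$.

\begin{proposition}\label{prop:transfer}
For all nonempty contexts $C,D$ there are numbers $n_1$ and
$1\leq e<e'\leq d+1$ with the following property. Let $U$ be a tree with at
least $n_1$ nodes, and let $y\neq z$ be nodes of $U$. Let $T_l$ result from $U$
by inserting $C_l$ above $y$ and $D_l$ above $z$. Then $T_e\in L$ if and only
if $T_{e'}\in L$.
\end{proposition}
\begin{proof}
This time we take $m=(d+2)|C||D|$, so that the inserted nodes fill exactly one
column. For each $1\leq l\leq d+1$, identify the disjoint union of $C_l$ and
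$D_l$ with $[m]$ in some way. Let $R^l$ be the expansion of $R_m$ by the labels
and edges of this union, and by constants for the two roots and the two parents
of the holes. By the choice of $d$, there are $e<e'$ with
$R^e\equiv_k R^{e'}$. Let $n_1=n_0(m,4)$.

Given $U$, $y$ and $z$, let $X$ consist of $y$, $z$ and their parents, where
these exist. Take a packing of a template $A$ from
Proposition~\ref{prop:packing}. Lay $U$ out in a grid with $|A|+1$ columns
whose spare cells are the rows $0,\dotsc,m-1$ of the last column. For
$l\in\set{e,e'}$, put the inserted nodes of $T_l$ in that column, following
their identification with $[m]$.

Let $h$ be a partial isomorphism from $R^e$ to $R^{e'}$. By
Proposition~\ref{prop:rows}, $\hat h$ preserves the labels and edges of $U$. It
fixes the nodes of $X$, which lie in row $m$. On the spare cells it acts as
$h$, so it preserves the labels and edges of the inserted contexts and respects
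their four named nodes. The insertions only change edges among $X$ and these
four nodes, and they do so in the same way for $e$ and $e'$. Hence
Corollary~\ref{cor:game} applies to $T_e$ and $T_{e'}$.
\end{proof}

\subsection{Regularity}

The two operations combine into a pumping property that is uniform in the
surrounding tree.

\begin{lemma}\label{lem:pumping}
There are $J,Q\geq 1$ such that, for every context $D$ with $1\leq|D|\leq q$,
every context $K$, every tree $V$ and every $j\geq J$,
\[
KD^jV\in L \iff KD^{j+Q}V\in L .
\]
\end{lemma}
\begin{proof}
Let $a=(d+1)q+1$. Choose $M$ such that Corollary~\ref{cor:gather} applies, for
this $a$, to all contexts and trees with at least $M$ nodes. We also require
$M\geq n_1+aq$ for the number $n_1$ that Proposition~\ref{prop:transfer} gives
for each pair of nonempty contexts with at most $q$ nodes.

\begin{claim}\label{cl:presburger}
For fixed $K$, $D$ and $V$, the set $\set{j\geq 1\mid KD^jV\in L}$ is
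ultimately periodic.
\end{claim}
\begin{proof}
Number first the nodes of $K$ and $V$, and then the copies of $D$ from top to
bottom, each in the same internal order. The universe, the labels and the edges
of $KD^jV$ are then definable in Presburger arithmetic with $j$ as a parameter.
Substituting these definitions into $\varphi$ gives a Presburger definition of
the set. Such sets are effectively ultimately periodic~\cite{GS66}.
\end{proof}

\begin{claim}\label{cl:shrink}
Suppose that $|K|\geq M$ or $|V|\geq M$. Then there are $K''$, $V''$ and
$s\geq 1$ with $|K''|+|V''|<|K|+|V|$ such that, for all $j\geq a$,
\[
KD^jV\in L\iff K''D^{j+s}V''\in L .
\]
\end{claim}
\begin{proof}
Suppose that $|K|\geq M$. By Corollary~\ref{cor:gather}, $K$ is equivalent to a
context $K'$ of the same size with a factor $C^a$, where $1\leq|C|\leq q$. Take
$e<e'$ from Proposition~\ref{prop:transfer} for $C$ and $D$. Let $K''$ be $K'$
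with $(e'-e)|D|$ copies of $C$ removed from this factor. Put $V''=V$ and
$s=(e'-e)|C|$.

Let $j\geq a$. The contexts $C_{e'}$ and $D_{e'}$ consist of fewer than $a$
copies of $C$ and $D$, respectively. Remove them from the factors $C^a$ and
$D^j$ of $K'D^jV$, and call the result $U$. Then $|U|\geq M-aq\geq n_1$. Let
$y$ be the root of a remaining copy of $C$, and $z$ the root of a remaining
copy of $D$. These nodes are distinct. In the notation of
Proposition~\ref{prop:transfer},
\[
T_{e'}=K'D^jV \quad\text{and}\quad T_e=K''D^{j+s}V ,
\]
which proves the claim in this case. If $|V|\geq M$, the same argument applies
with the factor $C^a$ created in $V$.
\end{proof}

There are finitely many triples $(K,D,V)$ with $|K|,|V|<M$ and
$1\leq|D|\leq q$. By Claim~\ref{cl:presburger}, some $J\geq a$ and $Q\geq1$
work for all of them. The same $J$ and $Q$ then work for every triple, by
induction on $|K|+|V|$. For the induction step, apply Claim~\ref{cl:shrink} to
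$j$ and to $j+Q$, and the induction hypothesis to $K''$, $V''$ and $j+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Corollary~\ref{cor:gather}, there is a number $M'$ such that every tree with
at least $M'$ nodes is equivalent to a tree $KD^{J+Q}V$ of the same size, where
$1\leq|D|\leq q$. Lemma~\ref{lem:pumping}, applied to $EK$ for every context
$E$, shows that this tree is equivalent to the smaller tree $KD^JV$. Hence
every tree is equivalent to one with fewer than $M'$ nodes. There are thus
finitely many equivalence classes, and $L$ is regular. The computation of the
automaton is described in the appendix.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof rests on a combinatorial fact, which for words reads as follows. For
every $m$, all but a small fraction of any long word can be cut into factors of
length $m$ that are, with multiplicities, exactly the windows of a collection
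of cyclic words. This supplies the uniformity needed to neutralize an addition,
even in a word with no periodic factor.

We have not settled the variant in which the sentence may also use the linear
order of the word. In our layout the order of two nodes depends on the order of
their blocks, and this cannot be read from rows and columns separately, so
Proposition~\ref{prop:rows} does not extend. Whether that stronger logic
defines only regular languages remains open.

\appendix

\section{Missing proofs}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
We cut the tree at every $m$-th level, as in Baker's shifting
technique~\cite{Baker94}, with independent offsets in different parts.

Fix an integer $h\geq 4/\delta$. While at least $h$ nodes remain, take a lowest
node whose remaining subtree has at least $h$ nodes, and detach that subtree.
It has at most $1+r(h-1)\leq rh$ nodes. Together with the final remainder, this
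partitions $U$ into connected \emph{parts} of at most $rh$ nodes each. At most
$n/h$ parts are detached.

Call a node \emph{good} if its block lies inside its part and avoids $X$. The
block of any other node contains a node of $X$ or the root of a detached part.
Each node belongs to at most $m$ blocks, so at most $m(n/h+b)$ nodes are not
good.

For each part choose an offset in $[m]$, uniformly and independently. Select
the good nodes whose depth is congruent modulo $m$ to the offset of their part.
If the blocks of two selected nodes meet, then the nodes are in the same part
and one is an ancestor of the other at distance less than $m$. Their depths are
congruent, so they are equal. Hence the selected blocks are pairwise disjoint.

Let $Z_t$ be the number of selected nodes with fingerprint $t$. For
$n\geq 4b/\delta$, its expectation is at least
\[
\pk(U)(t)/m-n/h-b\geq \pk(U)(t)/m-\delta n/2 .
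\]
The contributions of the parts are independent. So the variance of $Z_t$ is at
most the sum of the squared sizes of the parts, which is at most $rhn$. By
Chebyshev's inequality, $Z_t<\pk(U)(t)/m-\delta n$ has probability at most
$4rh/(\delta^2n)$. The number of fingerprints does not depend on $n$, so for
large $n$ some choice of offsets works for all $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:views}]
For the first item, let $C$ be the context between $u$ and $v$. It is a loop.
Since $\xi(u)=\xi(v)$, Lemma~\ref{lem:closure} shows that its nodes have the
same fingerprints in the tree and in $C^\circ$. In $C^\circ$, the root of $C$
has the position that $v$ has in the tree. Its ancestors at distances
$1,\dotsc,m-1$ are those of $v$, with the same positions, since none of them is
$u$. Hence $\omega_C$ is the view of $v$, and so also of $u$.

For the second item, removing an occurrence $(u,v)$ does not change
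fingerprints, by Lemma~\ref{lem:closure}. Afterwards $v$ has the position and
the ancestors that $u$ had, so its view is still $\omega_C$. Removal is
therefore the inverse of an insertion above a node with view $\omega_C$, and it
suffices to treat insertions.

Insert $C$ above a node $y$ with view $\omega_C$. The fingerprint of $y$ is
that of the root of $C$ in $C^\circ$. By induction from the bottom of $C$
upwards, each inserted node receives the fingerprint it has in $C^\circ$. In
particular the inserted root has the fingerprint of $y$, so no old node changes
its fingerprint.

Define the \emph{trail} of a node as the sequence of pairs (position,
fingerprint) along the path from the root to that node, omitting the root. The
view is the suffix of length $m$ of the trail. Only the trails of descendants
of $y$ change. They change from $\alpha\eta$ to $\alpha\gamma\eta$, where
$\alpha$ is the old trail of $y$, and $\gamma$ is read along the spine of $C$,
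starting after its root and ending at $y$. Both $\alpha$ and $\gamma$ end with
$\omega_C$. Hence $\alpha\eta$ and $\alpha\gamma\eta$ have the same suffix of
length $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:occurrences}]
Let $\Omega$ be the number of views, and put $H=m\Omega$ and $q=H(r+1)^H$.
Consider a tree with $n>(r+1)^H$ nodes. Call a node \emph{tall} if its height
is at least $H$, and a \emph{fork} if it has two or more tall children. For a
tall node $x$, fix a downward path $\pi(x)$ with $H$ edges that starts at $x$
and always moves to a child of maximum height. Call a tall node $x$ \emph{slim}
if $\pi(x)$ contains no fork.

\begin{claim}
There are at least $n/((H+2)(r+1)^H)$ slim nodes.
\end{claim}
\begin{proof}
The root is tall. Assign each node to its lowest tall ancestor. The nodes
assigned to one tall node span height at most $H$, so there are at least
$n/(r+1)^H$ tall nodes. These form a tree whose leaves are the nodes of height
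exactly $H$. All these leaves are slim, and they outnumber the forks. Each tall
node that is not slim is an ancestor of a fork at distance at most $H$. So the
number of such nodes is at most $H+1$ times the number of slim nodes, and the
claim follows.
\end{proof}

Let $x$ be a slim node of depth at least $m$. Among the $\Omega+1$ nodes of
$\pi(x)$ at distances $0,m,\dotsc,m\Omega$ from $x$, two have the same view. By
Lemma~\ref{lem:views} they form an occurrence of a loop. The spine of this loop
has at most $H$ nodes. Since $x$ is slim, the subtrees hanging from the spine
have height less than $H$. So the loop has at most $q$ nodes, and the support
of the occurrence lies within distance $2H$ of $x$.

Degrees are at most $r+1$. By the claim, as $n$ grows we can therefore choose
greedily as many slim nodes as we wish that have depth at least $m$, are
pairwise at distance more than $4H$, and are at distance more than $2H+2m$ from
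$z$. Their occurrences are pairwise disjoint and at distance more than $2m$
from $z$. There are finitely many loops with at most $q$ nodes, so for large
$n$ one of them has $s$ such occurrences.
\end{proof}

\begin{proof}[Computation of the automaton in Theorem~\ref{th:main}]
The number $M'$ is computable from $\varphi$. Indeed, $c$ and $d$ are
computable, every threshold on the size of a tree comes from the explicit
estimates above, and $J$ and $Q$ are computable by Claim~\ref{cl:presburger}.
Let $\mathcal T$ be the set of trees with fewer than $M'$ nodes. It meets every
equivalence class.

Suppose that a context separates two trees. We may replace each subtree hanging
from its spine by an equivalent tree of $\mathcal T$. We may also assume that
the spine has at most $|\mathcal T|^2$ nodes. Otherwise, two spine nodes carry
the same pair of equivalence classes under the two substitutions, and the
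factor between them can be removed. So equivalence of two trees can be decided
by testing finitely many contexts. Each test evaluates $\varphi$ under an
arbitrary numbering.

The automaton has the classes of the trees in $\mathcal T$ as its states. Its
transitions are found with this equivalence test, and its accepting states are
the classes contained in $L$.
\end{proof}

\end{document}
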